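\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bW}{\mathbf W}
\newcommand{\bn}{\mathbf n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\TV}{TV}
\allowdisplaybreaks

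\title[The BGK-alignment limit for all singular weights]{The hydrodynamic limit of the BGK-alignment model for the full range of singular communication weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the isentropic Euler-alignment system on the torus from a BGK-alignment model in every dimension $d\ge1$, for every adiabatic exponent $1<\gamma\le1+\frac2d$ and every weight $|x|^{-\alpha}$ with $0<\alpha<d+2$. This includes the hypersingular range, where alignment acts as a fractional diffusion. If $\e$ is the relaxation time and the kinetic weight is $(\e^\beta+|x|^2)^{-\alpha/2}$, the limit holds for smooth non-vacuum data when $\beta(\alpha-d)<2$, and it can fail whenever this condition is violated. We obtain the optimal rate of convergence, in the uniform norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

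This paper concerns the kinetic derivation of the isentropic Euler-alignment system (EAS)
\begin{equation}\label{EAS}
\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\rho\int_{\T^d}\phi_\alpha(x-y)(u(y)-u(x))\rho(y)\,dy
\end{aligned}
\end{equation}
on $\T^d=\R^d/2\pi\mathbb Z^d$. Here $p(\rho)=c_p\rho^\gamma$ with $c_p>0$, and $\phi_\alpha(x)=|x|^{-\alpha}$, where $|x|$ is the distance to $0$ on the torus. The integral is a principal value. It is defined for all smooth $\rho,u$ exactly when $\alpha<d+2$, and for $\alpha>d$ it is a fractional diffusion of order $\alpha-d$.

The kinetic model is the BGK-alignment equation
\begin{equation}\label{BGK}
\pa_tf+v\cdot\nabla_xf+\dv_v(F[U_f]f)=\frac1\e(M[U_f]-f),\qquad U_f:=\int_{\R^d}(1,v)f\,dv,\qquad f|_{t=0}=f_0 .
\end{equation}
For a field $W=(\rho,\rho u)$ and $1<\gamma\le1+\frac2d$, the force and the equilibrium are
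\begin{gather*}
F[W]=\phi_\alpha^\e*(\rho u)-v\,\phi_\alpha^\e*\rho,\qquad \phi^\e_\alpha(x)=(\e^\beta+|x|^2)^{-\alpha/2},\\
M[W]=\Phi(\zeta_W),\qquad \zeta_W(v)=\tfrac12(R^2-|v-u|^2),\qquad R^2=\tfrac{2\gamma}{\gamma-1}c_p\rho^{\gamma-1},\qquad \Phi(r)=c_*r_+^{\frac1{\gamma-1}-\frac d2}.
\end{gather*}
When $\gamma=1+\frac2d$, this means $\Phi=c_*\mathbf 1_{[0,\infty)}$. The constant $c_*$ is fixed by $\int M[W]\,dv=\rho$, and then $\int v\otimes v\,M[W]\,dv=\rho u\otimes u+p(\rho)\mathbb I$. These equilibria are due to Bouchut \cite{Bou}.

\subsection{Kinetic derivations of the EAS}

The EAS is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS}, and its pressure is selected by the relaxation mechanism. Strong local alignment leads to the pressureless system \cite{FK}. A Fokker--Planck term leads to the isothermal system, for bounded weights \cite{KMT} and for weights with $\alpha\le1$ \cite{CK}. Recently, Shvydkoy and Tan \cite{ST} treated smooth weights with nonlinear velocity couplings, with relative entropy of order $\e$. Without alignment, the isentropic Euler equations were derived from the BGK model in \cite{BV,KS} and from a degenerate Fokker--Planck equation in \cite{CaK}.

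The closest work is that of Choi and Hwang \cite{CH}, who introduced \eqref{BGK} with $\gamma=1+\frac2d$ and $c_*=1$. Their theorem on $\T^d$ concerns $0<\alpha<\min\{2,1+\frac d2\}$ and any $\beta>0$. It bounds the relative entropy by $C\e^\lambda$, where
\[
\lambda=\min\Big\{\frac12,\frac\beta2,\frac{\alpha\beta}4,\frac{\alpha\beta}{2(\alpha+2)}\Big\}.
\]
They leave the exponents $\gamma<1+\frac2d$ open. A related regularization of the weight appears in \cite{PS}.

The kinetic derivation of the fractional EAS was raised as a problem in the survey \cite{MMPZ}. Unregularized weights with $\alpha\ge d$ force monokinetic solutions \cite{FP}, so a pressure can survive only if relaxation is faster than alignment. We determine how much faster it must be.

\subsection{Outline of methodology}

At the kinetic level, alignment is a friction of strength $\Lambda=\int\phi_\alpha^\e\,dx$, which is unbounded as $\e\to0$ if $\alpha\ge d$. Friction cools the gas and relaxation reheats it, so the kinetic entropy need not decrease. We therefore prove the stability of a very accurate approximate solution. This is the strategy of Caflisch \cite{Caf}, and we close it by an $L^2$--$L^\infty$ argument in the spirit of \cite{GJJ}. The estimates of those papers are not available here, because $M$ is compactly supported and may be discontinuous.

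We replace them by a relative entropy that records the age of the particles. Duhamel's formula writes $f$ as an average of transported equilibria, much as in Brenier's transport-collapse scheme \cite{Bre}. We compare two solutions age by age, using convex duality for Bouchut's entropy. This gives stability with growth $e^{C\Lambda t}$, which suffices for $\alpha\le d$.

For $\alpha>d$ we remove this growth in two steps. The entropy dissipation shows that the error has little mass at frequencies close to $1/\e$ or higher. At lower frequencies the moments obey a system of Navier--Stokes type, which we estimate with a cross term as in \cite{SK}. If $(d,\gamma)=(1,3)$, the BGK operator produces no viscosity, and the necessary damping comes from a correction of first order in $\e\Lambda$.

\subsection{Main results}

A \emph{weak solution} of \eqref{BGK} is a nonnegative distributional solution with $f\in L^\infty(0,T;L^1\cap L^\infty)$ and $|v|^2f\in L^\infty(0,T;L^1)$. We write $U_{f^\e}=(\rho^\e,\rho^\e u^\e)$ and set
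\[
\eta:=(\e+\e^\beta)\Lambda,\qquad
\Lambda:=\int_{\T^d}\phi_\alpha^\e\,dx\asymp
\begin{cases}1&\text{if }\alpha<d,\\ |\log\e|&\text{if }\alpha=d,\\ \e^{-\beta(\alpha-d)/2}&\text{if }\alpha>d.\end{cases}
\]

\begin{theorem}[Hydrodynamic limit]\label{main}
Let $d\ge1$, $1<\gamma\le1+\frac2d$, $0<\alpha<d+2$, and let $\beta>0$ satisfy
\begin{equation}\label{thr}
\beta(\alpha-d)<2 .
\end{equation}
Let $U=(\rho,\rho u)\in C^1([0,T];C^\infty(\T^d))$ solve \eqref{EAS} with $\rho>0$. Let $f_0$ be either $M[U(0)]$ or any nonnegative function in $C_c^\infty(\T^d\times\R^d)$ with $U_{f_0}=U(0)$. Then, for small $\e$, equation \eqref{BGK} has a unique weak solution $f^\e$ on $[0,T]$. For $0\le t\le T$ it satisfies
\begin{equation}\label{rate}
\|\rho^\e-\rho\|_{L^\infty}+\|u^\e-u\|_{L^\infty}\le C\eta,\qquad
\Big\|\int(1+|v|^2)|f^\e-M[U]|\,dv\Big\|_{L^\infty}\le C(\eta+e^{-t/\e}),
\end{equation}
with $C$ independent of $\e$. In particular, the relative entropy satisfies
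\[
\int_{\T^d}\Big(\frac{\rho^\e}2|u^\e-u|^2+\frac{p(\rho^\e)-p(\rho)-p'(\rho)(\rho^\e-\rho)}{\gamma-1}\Big)dx\le C\eta^2 .
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item In Theorem \ref{main}, let $f_0=M[U(0)]$, with $(\rho,u)|_{t=0}=(1+\frac12\cos x_1,0)$ if $\beta\ge1$ and $(\rho,u)|_{t=0}=(1,e_1\sin x_1)$ if $\beta<1$. Then $\sup_t\|U_{f^\e}-U\|_{L^1}\ge c\eta$ for small $\e$.
\item Let $\alpha,\beta>0$ be arbitrary and let $U=(\rho_0,0)$ be constant, with $\rho_0>0$. The weak solution with $f_0=M[U]$ satisfies
\[
\int v\otimes v\,f^\e\,dv=\frac{1+2\e\Lambda\rho_0\,e^{-(1+2\e\Lambda\rho_0)t/\e}}{1+2\e\Lambda\rho_0}\,p(\rho_0)\mathbb I .
\]
Hence, if $\beta(\alpha-d)\ge2$, the stress does not converge to $p(\rho_0)\mathbb I$ at any time $t>0$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}

\begin{enumerate}[(i)]
\item The choice $\beta=1$ satisfies \eqref{thr} for every $\alpha<d+2$ and gives the best rate:
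\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
&$0<\alpha<d$&$\alpha=d$&$d<\alpha<d+2$\\ \hline
relative entropy&$\e^2$&$\e^2|\log\e|^2$&$\e^{d+2-\alpha}$\\ \hline
\end{tabular}
\end{center}
\item Smooth data need not be close to equilibrium. The term $e^{-t/\e}$ in \eqref{rate} is the initial layer.
\item Condition \eqref{thr} does not appear in the arXiv version of \cite{CH}. The proof there uses the inequality $\int|v|^2M[U_f]\,dv\le\int|v|^2f\,dv$. As noted in \cite{KS}, this requires the bound $f\le c_*$, which the alignment force does not preserve. The solution in Theorem \ref{sharp}(ii) violates the inequality for every $\alpha$ and every $t>0$. It also shows that the convergence of the stress asserted in \cite{CH} fails when $d=1$, $1<\alpha<\frac32$ and $\beta\ge\frac2{\alpha-1}$. We use no result of \cite{CH}.
\item The statement in \cite{CH} allows rough well-prepared data and a Lipschitz limiting velocity, and it includes $\R^d$ for $d\ge2$ and $1<\alpha<2$. Our method needs smoothness and a positive lower bound on $\rho$, so it does not cover those situations. As in \cite{CH}, the solution of \eqref{EAS} is taken as given; see \cite{CTT,CJ} for well-posedness with hypersingular weights.
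\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec2} collects estimates on the alignment operator and the equilibria. Section \ref{sec3} proves Theorem \ref{main}, using existence and uniqueness statements that are established in Section \ref{sec4}. Section \ref{sec5} proves Theorem \ref{sharp}.

\section{Preliminaries}\label{sec2}

We assume the hypotheses of Theorem \ref{main}, take $\e$ small, and put
\[
\phi=\phi_\alpha^\e,\qquad\delta=\e^{\beta/2},\qquad\mu=\e\Lambda,\qquad\tau_*=\e/\sqrt\mu .
\]
By \eqref{thr}, $c\e\le\mu\le\eta\le\e^c$ for some $c>0$. Thus $\Lambda\tau_*=\sqrt\mu\to0$, while $e^{-\tau_*/\e}=O(\e^\infty)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\T^d)$.

\subsection{The alignment operator}

The weight $\phi$ is even, and
\begin{equation}\label{phi}
\max\{|x|,\delta\}|\nabla\phi|\le\alpha\phi,\qquad\int|x|^2\phi\,dx\le C,\qquad\int|x|^2(\phi_\alpha-\phi)\,dx\asymp\delta^2\Lambda .
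\end{equation}
For the last relation, note that $\phi_\alpha-\phi$ is comparable to $|x|^{-\alpha}$ on $\{|x|\le\delta\}$ and to $\delta^2|x|^{-2}\phi$ elsewhere. Define
\[
\cB(\varrho,w)(x)=\int\phi(x-y)\varrho(y)(w(y)-w(x))\,dy,\qquad [w]^2=\iint\phi(x-y)|w(x)-w(y)|^2dx\,dy,
\]
and let $\cB_0$ be the same operator with $\phi_\alpha$ in place of $\phi$. Both obey the Leibniz rule.

\begin{lemma}\label{lemB}
The following bounds hold uniformly in $\e$.
\begin{enumerate}[\rm(i)]
\item $\|\cB(\varrho,w)\|_{C^l}+(\delta^2\Lambda)^{-1}\|(\cB-\cB_0)(\varrho,w)\|_{C^l}\le C_l\|\varrho\|_{C^{l+1}}\|w\|_{C^{l+2}}$.
\item $[w]\le C\|\nabla w\|$ and $[\varrho w]\le C\|\varrho\|_{C^1}([w]+\|w\|)$. If $\varrho>0$, then $\langle\cB(\varrho,w),\varrho w\rangle\le-\frac12(\inf\varrho)^2[w]^2$.
\item $|\langle\cB(\varrho,w),\psi\rangle|\le C\min\{\|\varrho\|_{C^1}[w],\,\|\varrho\|\,\|w\|_{C^2}\}([\psi]+\|\psi\|)$.
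\item $\|\cB(\varrho,w)\|\le C\sqrt\Lambda\min\{\|\varrho\|_{L^\infty}[w],\,\|\varrho\|\,\|w\|_{C^1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add the contributions of $x+y$ and $x-y$. Their sum is $O(|y|^2)$ times the weight, so \eqref{phi} applies. Part (ii) follows from \eqref{phi} and symmetrization. For (iii), apply the Cauchy--Schwarz inequality to the two identities
\begin{align*}
\langle\cB(\varrho,w),\psi\rangle&=\frac12\iint\phi(x-y)(w(y)-w(x))\cdot(\varrho(y)\psi(x)-\varrho(x)\psi(y))\,dx\,dy\\
&=\iint\phi(x-y)\varrho(y)(w(y)-w(x))\cdot(\psi(x)-\psi(y))\,dx\,dy-\langle\varrho\psi,\cB(1,w)\rangle .
\end{align*}
Part (iv) follows from the same inequality and $\int|x|\phi\,dx\le C\sqrt\Lambda$.
\end{proof}

\subsection{Convexity estimates for the equilibria}

Let $G(r)=\int_{-\infty}^r\Phi$ and $\cD(a,b)=G(b)-G(a)-\Phi(a)(b-a)\ge0$. We will use Young's inequality in the form
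\begin{equation}\label{young}
q\,(\Phi(a)-\Phi(b))\le\cD(a,b)+\cD(b,b+q).
\end{equation}
It holds because the right side minus the left side equals $\cD(a,b+q)$.

Let $\rho$ range in a compact subset of $(0,\infty)$. Put $Z_0(z)=\frac12(R^2-|z|^2)$ and $d\fm=\Phi'(Z_0)\,dz$. For $\gamma=1+\frac2d$ this is a measure on the sphere $|z|=R$. Differentiating $\int\Phi(Z_0)\,dz=\rho$, and using $z\,d\fm=-\nabla\Phi(Z_0)\,dz$, we find
\begin{equation}\label{mom}
\int d\fm=\frac\rho{p'},\qquad\int z_az_b\,d\fm=\rho\,\delta_{ab},\qquad\int z_az_bz_cz_e\,d\fm=p\,(\delta_{ab}\delta_{ce}+\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc}).
\end{equation}

\begin{lemma}\label{lemM}
Let all norms and integrals be taken over a ball of bounded radius that contains $\{|z|\le R+1\}$. If $\theta=\|Z-Z_0\|_{C^2}+\|q\|_{C^2}$ and $\lambda\ge0$ are small, then
\[
\int(\Phi(Z+\lambda)-\Phi(Z-\lambda))\,dz\le C\lambda,\qquad
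\Big|\int\cD(Z,Z+q)\,dz-\frac12\int q^2d\fm\Big|\le C\theta\|q\|_{C^1}^2 .
\]
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\int\Phi(Z_0+\lambda)\,dz$ is smooth and $\Phi$ is monotone. Hence $\int|\Phi(Z)-\Phi(Z_0)|\,dz\le C\|Z-Z_0\|_{L^\infty}$. We claim that
\[
\Big|\int\Phi'(Z)\psi\,dz-\int\psi\,d\fm\Big|\le C\|Z-Z_0\|_{C^2}\|\psi\|_{C^1}.
\]
If $\psi$ is supported in $\{|z|\le R/2\}$, this holds because $\Phi$ is smooth on $(0,\infty)$. If $\psi$ vanishes on $\{|z|\le R/4\}$, it follows from $\int\Phi'(Z)\psi\,dz=-\int\Phi(Z)\dv(\psi\nabla Z/|\nabla Z|^2)\,dz$. A partition of unity proves the claim. Taking $\psi=1$ gives the first estimate. The second follows from $\cD(Z,Z+q)=\int_0^1(1-s)\Phi'(Z+sq)q^2ds$.
\end{proof}

In particular, $W\mapsto M[W]\in L^1_v$ is locally Lipschitz on $\{\rho>0\}$; compare \cite{KS}.

\subsection{The linear kinetic equation}

For a field $W$ uniformly close to $U$, let $f[W]$ solve \eqref{BGK} with $U_f$ replaced by $W$. Fix $L$ large. The ball $\{|v|\le L-1\}$ contains the supports of $f_0$ and $M[W]$, and $F[W]$ points inward on its boundary. All velocity integrals may therefore be taken over $\{|v|\le L\}$.

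Let $(X,V)$ be the characteristic of $F[W]$ that passes through $(x,v)$ at time $t$. Duhamel's formula reads
\begin{equation}\label{duh}
f[W](t)=e^{-t/\e}f_{\rm in}(t)+\frac1\e\int_0^te^{-(t-s)/\e}f_s(t)\,ds .
\end{equation}
Here $f_{\rm in}$ and $f_s$ solve the equation without relaxation, with $f_{\rm in}(0)=f_0$ and $f_s(s)=M[W(s)]$. Explicitly,
\[
f_s(t)=J\,\Phi(Z),\qquad Z=\zeta_{W(s,X(s))}(V(s)),\qquad J=\exp\Big(d\int_s^t(\phi*\rho_W)(t',X(t'))\,dt'\Big).
\]
We call $\tau=t-s$ the \emph{age}.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\omega(\tau)=e^{-\tau/\e}\chi(\tau/\tau_*)$, and define $f^*[W]$ by using $\omega$ in place of the exponentials in \eqref{duh}. Since $J\le e^{C\Lambda\tau}$, we have $\|f[W]-f^*[W]\|_{L^\infty}=O(\e^\infty)$. Also, $\e\omega'+\omega$ is nonpositive and $O(\e^\infty)$.

\section{Hydrodynamic limit from the BGK-alignment model to the EAS}\label{sec3}

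\subsection{Approximate solutions}

\begin{proposition}\label{app}
For every $N$ and $\e\le\e_0(N)$ there is a field $\bar U$ with $\bar U(0)=U(0)$ such that, on $[0,T]$,
\[
\|\bar U-U\|_{C^5}\le C\eta,\qquad\|\pa_t\bar U\|_{C^5}\le C,\qquad\|U_{f[\bar U]}-\bar U\|_{L^\infty}\le\e^{N+2}.
\]
The constant $C$ does not depend on $N$ or $\e$.
\end{proposition}

\begin{proof}
Let $\|W\|_l=\sup_t\|W\|_{C^l}+\int_0^T\|\pa_tW\|_{C^l}dt$. We consider fields near $U$ that are bounded in each of these norms.

\emph{Step 1: the stress defect.} Write $W=(\rho,\rho u)$ in this step. By scaling, $M[W]$ is an average of the measures $\rho\,\delta_{v=u+Ry}$ over $|y|\le1$, with respect to a fixed probability measure. Hence $f_s$ is the same average of measures $\rho_y\delta_{v=u_y}$, where
\[
\pa_t\rho_y+\dv(\rho_yu_y)=0,\qquad\pa_tu_y+u_y\cdot\nabla u_y=\phi*(\rho u)-u_y\,\phi*\rho .
\]
The term $f_{\rm in}$ has a similar representation; for smooth $f_0$, start from the data $(f_0(\cdot,y),y)$.

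The coefficients are $O(\Lambda)$ in every $C^l$, and $\Lambda\tau_*\to0$. So for ages up to $\tau_*$, the method of characteristics shows that $(\rho_y,u_y)$ and $\Lambda^{-1}\pa_t(\rho_y,u_y)$ are bounded in $C^l$. They also depend on $W$ in a Lipschitz way, with a loss of at most three derivatives.

Let $\Pi(W)=\rho u\otimes u+p\,\mathbb I$ and $\cR[W]=\int v\otimes v\,f^*[W]\,dv-\Pi(W)$. The second moment of $f_s(s)$ is $\Pi(W(s))$. Integrating time derivatives from $s$ to $t$, we therefore get
\[
\|\cR[W](t)\|_{C^l}\le C(\mu+e^{-t/\e})+C\int_0^te^{-(t-t')/\e}\|\pa_{t'}W\|_{C^l}dt',
\]
and the corresponding bound for differences. Consequently,
\begin{equation}\label{Rest}
\|\cR[W]\|_{L^1_tC^l}\le C\mu,\qquad\|\cR[W]-\cR[W']\|_{L^1_tC^l}\le C\mu\|W-W'\|_{l+3}.
\end{equation}

\emph{Step 2: the linearized system.} Let $\cL$ be the linearization at $U$ of \eqref{EAS}, with $\cB$ in place of $\cB_0$. Denote the perturbations of density and velocity by $(\sigma,w)$. Up to terms of order zero with smooth bounded coefficients, $\cL$ has the components
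\[
\pa_t\sigma+u\cdot\nabla\sigma+\rho\dv w,\qquad\pa_tw+u\cdot\nabla w+\frac{p'}\rho\nabla\sigma-\cB(\rho,w)-\cB(\sigma,u).
\]
For fixed $\e$ this is a bounded perturbation of a symmetrizable hyperbolic system, so it is solvable.

Apply a derivative $\pa^a$ with $|a|\le l$, and test with $(\frac{p'}\rho\pa^a\sigma,\rho\,\pa^aw)$. By Lemma \ref{lemB}(ii), the term $\cB(\rho,\pa^aw)$ yields the dissipation $c[\pa^aw]^2$. By Lemma \ref{lemB}(ii),(iii), every other alignment term is at most $C\|(\sigma,w)\|_{H^l}([\pa^aw]+\|w\|_{H^l})$. Hence $\cL^{-1}$, with zero initial data, maps $L^1_tH^l$ to $C_tH^l$ uniformly in $\e$. The equation then bounds the time derivative.

\emph{Step 3: iteration.} For $W=(\rho,\rho u)$ define
\[
\Res(W)=\big(\pa_t\rho+\dv(\rho u),\ \pa_t(\rho u)+\dv(\Pi(W)+\cR[W])-\rho\,\cB(\rho,u)\big).
\]
By Lemma \ref{lemB}(i) and \eqref{Rest}, $\Res(U)=O(\eta)$ in $L^1_tC^l$. Likewise, if $W$ and $W'$ are $U+O(\eta)$ in every norm, then
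\begin{equation}\label{lin}
\|\Res(W)-\Res(W')-\cL(W-W')\|_{L^1_tC^l}\le C\eta\|W-W'\|_{l+4}.
\end{equation}
Set $U^0=U$ and $U^{k+1}=U^k-\cL^{-1}\Res(U^k)$. By induction, both $\Res(U^k)$ and $U^{k+1}-U^k$ are $O_{k,l}(\eta^{k+1})$.

Take $\bar U=U^k$ with $k$ large. For $\e$ small, depending on $k$, the corrections after the first one add up to at most $\eta$ in any given norm. The recursion expresses $\pa_tU^k$ through $\cR[U^{k-1}]$ and spatial derivatives of $U^k$ and $U^{k-1}$. This proves the first two bounds.

Finally, let $(D_0,D_1)=U_{f^*[\bar U]}-\bar U$. It vanishes at $t=0$ and is bounded in every $C^l$ by Step 1. The moment equations of $f^*[\bar U]$ give
\[
\Big(\pa_t+\frac1\e\Big)(D_0,D_1)=\big(-\dv D_1,\ D_0\,\phi*(\bar\rho\bar u)-D_1\,\phi*\bar\rho\big)-\Res(\bar U)+O(\e^\infty).
\]
Thus $\sup_t\|D\|_{C^l}\le C\mu\sup_t\|D\|_{C^{l+1}}+C\eta^{k+1}$. Iterating this inequality in $l$ gives the third bound.
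\end{proof}

In the rest of this section, constants are independent of $N$, and $\e\le\e_0(N)$.

\subsection{A truncated problem and a pointwise estimate}

Put $h=\e^2\delta$, and let $\Theta$ be the projection of $\R^{1+d}$ onto the ball of radius $h$ centered at $0$. Lemma \ref{exist} below provides a solution on $[0,T]$ of
\begin{equation}\label{trunc}
f=f[\bar U+\Xi],\qquad\Xi=\Theta(U_f-\bar U).
\end{equation}
Our goal is to show that the truncation is \emph{inactive}, meaning that $\Xi=U_f-\bar U$.

Bars denote objects built from $\bar U$, and unbarred $X,V,Z,J$ are built from $\bar U+\Xi$. We set
\[
g=f-\bar f,\qquad z=v-\bar u(t,x),\qquad\bar a=\phi*\bar\rho=\Lambda\bar\rho+O(1).
\]
Then $\bar F=\cB(\bar\rho,\bar u)-\bar az$. We write $F-\bar F=\tilde b-\tilde az$, where $\tilde a$ and $\tilde b$ depend only on $(t,x)$. They are $O(\Lambda h)$, and their gradients are $O(\Lambda h/\delta)$ by \eqref{phi}. Thus both forces have Lipschitz constant $O(\Lambda)$.

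Let $\tau=t-s\le\tau_*$. Along a characteristic, $\bar F$ differs by $O(1)$ from the friction $-\bar az$ with coefficients frozen at $(t,x)$. Hence, in $C^2_v$,
\begin{equation}\label{frozen}
\bar V(s)=\bar u+e^{\bar a\tau}z+O(\tau),\qquad\bar Z=\tfrac12(\bar R^2-e^{2\bar a\tau}|z|^2)+O(\tau),\qquad\bar J=e^{d\bar a\tau}+O(\tau).
\end{equation}
Moreover, $X(s)$ and $\bar X(s)$ both equal $x-\tau(v+O(\sqrt\mu))$ in the Lipschitz norm in $v$. With $I=\int_s^t(|\tilde a|+|\tilde b|)(t',\bar X(t'))\,dt'$, Gr\"onwall's lemma gives
\begin{equation}\label{diff}
\frac{|X(s)-\bar X(s)|}\tau+|V(s)-\bar V(s)|\le CI,\qquad J-\bar J=d\int_s^t\tilde a(t',\bar X(t'))\,dt'+O(\sqrt\mu\,I).
\end{equation}

\begin{lemma}\label{point}
We have $\int|g|\,dv\le Ch$. Moreover, for $0<\theta<1$,
\[
\int|g(t,x,v)|\,dv\le C(\theta+\mu)h+C(\theta h)^{-2}(\theta\e)^{-d}\sup_{0\le s\le t-\theta\e}\|\Xi(s)\|^2 .
\]
\end{lemma}

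\begin{proof}
By \eqref{diff}, $|J-\bar J|\le C\Lambda\tau h$ and $|Z-\bar Z|\le C(\Lambda\tau h+|\Xi(s,X(s))|)$. Lemma \ref{lemM} gives $\int|f_s-\bar f_s|\,dv\le Ch$. Similarly, $\int|f_{\rm in}-\bar f_{\rm in}|\,dv\le C\Lambda th$ for $t\le\tau_*$. This proves the first bound. It also shows that the initial term and the ages below $\theta\e$ contribute at most $C(\theta+\mu)h$.

Now let $\theta\e\le\tau\le\tau_*$. The velocities with $|\Xi(s,X(s))|\le\theta h$ contribute at most $C(\theta+\Lambda\tau)h$. The map $v\mapsto X(s)$ is injective, with Jacobian comparable to $\tau^d$. By Chebyshev's inequality, the remaining velocities form a set of measure at most $C\tau^{-d}(\theta h)^{-2}\|\Xi(s)\|^2$. Averaging over the ages finishes the proof.
\end{proof}

\subsection{Relative entropy estimate}

Until Section \ref{sec3end} we assume that the truncation is inactive on $[0,t_1]$, and we take $t\le t_1$. Fix an integer $K\ge5$, to be chosen in terms of $d,\alpha,\beta$. Let $\fm$ be the measure associated with $\bar\rho(t,x)$. For $0\le k\le K$ define
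\[
n_k=\int z^{\otimes k}g\,dv,\qquad\bn=(\sigma,j)=(n_0,n_1),\qquad q_1=\frac{\bar p'\sigma+z\cdot j}{\bar\rho},\qquad\ell_k=\int z^{\otimes k}q_1\,d\fm,\qquad r_k=n_k-\ell_k .
\]
By \eqref{mom}, $r_0=r_1=0$. We write $r=(r_k)_k$. Proposition \ref{app} gives
\begin{equation}\label{Xi}
\Xi=(\sigma,j+\bar u\sigma)+O(\e^{N+2}),\qquad\zeta_{\bar U+\Xi}-\zeta_{\bar U}=q_1+O(h|\Xi|+\e^{N+2}).
\end{equation}
We measure the error by
\[
E(t)=\frac12\int\frac{\bar p'\sigma^2+|j|^2}{\bar\rho}\,dx,\qquad\cN(t)=\e^N+\sum_{k\le K}\|n_k\|,\qquad\bN(t)^2=\e^{2N-2}+\int_0^t\cN^2ds .
\]
Split $g=g^{(1)}+g^{(2)}+g^{(3)}$, where
\[
g^{(1)}=\frac1\e\int_0^t\omega(t-s)g_s\,ds,\quad g_s=J(\Phi(Z)-\Phi(\bar Z)),\qquad g^{(2)}=\frac1\e\int_0^t\omega(t-s)(J-\bar J)\Phi(\bar Z)\,ds .
\]
Thus $g^{(3)}=\omega(t)(f_{\rm in}-\bar f_{\rm in})+O(\e^\infty)$.

\begin{lemma}\label{ent}
We have
\begin{equation}\label{crude}
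\cN(t)^2\le C\e^{2N}+C\Lambda\int_0^t\cN^2ds,\qquad\int_0^t\|r\|^2ds\le C\mu\bN(t)^2 .
\end{equation}
In particular, $\cN(t)\le C\e^Ne^{C\Lambda t}$. Moreover,
\begin{equation}\label{fine}
\int_0^tQ\,ds\le C(1+\sqrt\mu\Lambda)\bN(t)^2,\qquad Q:=\int\Big(\frac{\bar a}{\bar\rho}|j|^2-\tilde b\cdot j+\tilde a\tr n_2\Big)dx-\frac1\e\iint q_1g^{(2)}dx\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Define the relative entropy of one generation of particles, and its average over the ages:
\[
H_s(t)=\iint J\,\cD(Z,\bar Z)\,dx\,dv,\qquad H(t)=\frac1\e\int_0^t\omega(t-s)H_s(t)\,ds .
\]
Errors will be expressed through
\[
\tN(t)^2=\cN(t)^2+\frac1\e\int_0^te^{-(t-s)/2\e}\cN(s)^2ds,\qquad\mathcal X=(\e+\mu^{3/2}+\mu e^{-t/2\e})\tN^2 .
\]
Note that $\int_0^t\tN^2\le3\int_0^t\cN^2$ and $\mathcal X\le C\mu\tN^2$.

\emph{Step 1: evolution of $H$.} Apply \eqref{young} with $q=\pm\lambda$, choosing the sign of $g_s$, and use Lemma \ref{lemM}. For small $\lambda$ this gives $\lambda\int|g_s|\,dv\le\int J\cD(Z,\bar Z)\,dv+C\lambda^2$. Taking $\lambda=c\int|g_s|\,dv$, we obtain $\|g_s\|_{L^2_xL^1_v}^2\le CH_s$. By \eqref{Xi} and Lemma \ref{lemM}, $H_s(s)=E(s)+O(\e\cN(s)^2)$.

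The measure $J\,dx\,dv$ and the function $Z$ are transported by the flow of $F$, whereas $\bar Z$ is transported by the flow of $\bar F$. Since $\pa_b\cD(a,b)=\Phi(b)-\Phi(a)$,
\[
\frac d{dt}H_s=-\iint g_s\,(\tilde b-\tilde az)\cdot\nabla_v\bar Z\,dx\,dv,\qquad\text{where }\nabla_v\bar Z=-z+O(\sqrt\mu).
\]
We have $\|\tilde a\|+\|\tilde b\|\le C\Lambda\cN$, and hence $H_s(t)^{1/2}\le C\cN(s)+C\Lambda\int_s^t\cN$. Together with \eqref{diff}, this yields
\[
\frac1\e\int_0^t\omega\,\|g_s\|_{L^2_xL^1_v}ds\le C\tN,\qquad\|g^{(2)}\|_{L^2_xL^1_v}\le C\mu\tN,\qquad\|g^{(3)}\|_{L^2_xL^1_v}\le C(\e+\mu e^{-t/2\e})\tN .
\]
The last bound uses $\|f_{\rm in}-\bar f_{\rm in}\|_{L^2_xL^1_v}\le C\Lambda\int_0^t\cN$ for $t\le\tau_*$. For smooth $f_0$ this follows from \eqref{diff}. For $f_0=M[U(0)]$ it follows from the case $s=0$ above, since $H_0(0)=0$.

Now differentiate $H$ and use $\e\omega'\le-\omega$. Replacing $g^{(1)}$ by $g$ costs $C\mathcal X$, so
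\begin{equation}\label{E3}
\e H'+H\le E+\e\int(\tilde b\cdot j-\tilde a\tr n_2)\,dx+C\mathcal X .
\end{equation}

\emph{Step 2: duality.} Let $q$ be a polynomial in $z$ of degree at most $K$, whose coefficients are bounded by $C\sum_k|n_k(t,x)|$. They are $O(h)$ by Lemma \ref{point}. By \eqref{young}, $qg_s\le J\cD(Z,\bar Z)+J\cD(\bar Z,\bar Z+q)$. In the last term use \eqref{frozen} and \eqref{diff}, change variables to $e^{\bar a\tau}z$, and apply Lemma \ref{lemM}. The relative error is $O(\tau+h)$, and so
\begin{equation}\label{dual}
\iint qg\le H+\frac1{2\e}\int_0^t\omega(\tau)\iint q(e^{-\bar a\tau}z)^2d\fm\,dx\,d\tau+\iint qg^{(2)}+C\mathcal X .
\end{equation}

Let $\psi_k$ be $z^{\otimes k}$ minus its orthogonal projection in $L^2(\fm)$ onto the affine functions. The measures $g\,dv$ and $q_1d\fm$ have the same moments of order $0$ and $1$. Hence $\int\psi_kg\,dv=r_k$. Take $q=q_1+\theta\sum_kr_k:\psi_k$. Then
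\[
\iint qg=2E+\theta\|r\|^2,\qquad\frac12\iint q^2d\fm\,dx\le E+C\theta^2\|r\|^2 .
\]
The dilation by $e^{-\bar a\tau}$ changes the right side of \eqref{dual} by $O(\mu\cN^2)$. For a small fixed $\theta$ we conclude that
\begin{equation}\label{E1}
E+c\|r\|^2\le H+C\mu\tN^2 .
\end{equation}
Next take $q=q_1$, and use $\frac1\e\int_0^t\omega e^{-2\bar a\tau}d\tau\le1-2\e\bar a+C\mu^2$. This gives
\begin{equation}\label{E2}
E+\e\int\frac{\bar a}{\bar\rho}|j|^2dx\le H+\iint q_1g^{(2)}+C\mathcal X .
\end{equation}

\emph{Step 3: conclusion.} Adding \eqref{E3} and \eqref{E1} gives $\e H'+c\|r\|^2\le C\mu\tN^2$. Since $H(0)=0$, we get $H(t)+\frac c\e\int_0^t\|r\|^2\le C\Lambda\int_0^t\cN^2$. Inserting this into \eqref{E1} proves \eqref{crude}.

Adding \eqref{E3} and \eqref{E2} gives $H'+Q\le C\mathcal X/\e$. The bound $\cN\le C\e^Ne^{C\Lambda t}$ shows that $\Lambda\int_0^te^{-s/2\e}\tN^2ds\le C\e^{2N}$. As $H\ge0$, we obtain \eqref{fine}.
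\end{proof}

\subsection{Moment equations and high frequencies}

In this subsection and the next, $\alpha>d$, so that $\Lambda\ge\e^{-c}$. We write $\tn\cdot$ for the norm of $L^2((0,t)\times\T^d)$, and $O(\bN)$ for a function whose norm is at most $C\bN(t)$. Let $D_t=\pa_t+\bar u\cdot\nabla$.

By \eqref{duh}, \eqref{frozen} and Lemma \ref{lemM},
\[
\int z^{\otimes k}\bar f\,dv=\Gamma_k+O(\e+e^{-t/\e})\ \text{ in }L^\infty,\qquad\Gamma_k:=\frac1{1+k\e\bar a}\int z^{\otimes k}M[\bar U]\,dv .
\]
Multiply the equation for $g$ by $z^{\otimes k}$ and integrate in $v$. With $\odot$ denoting the symmetrized product, we find for $k<K$ that
\begin{equation}\label{hier}
D_tn_k+\dv n_{k+1}=-k\bar an_k+k\,\tilde b\odot\Gamma_{k-1}-k\tilde a\,\Gamma_k-\frac{r_k}\e+O(\bN).
\end{equation}
The remainder contains three kinds of terms:
\begin{itemize}
\item terms with derivatives of $\bar u$ or with $\cB(\bar\rho,\bar u)$, which are $O(\cN)$;
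\item nonlinear terms, which are $O(\e^{-1}(h\cN+\e^{N+2}))$;
\item errors from $\Gamma_k$, which are $O(\mu\cN+\Lambda e^{-t/\e}\cN)$ and are controlled by Lemma \ref{ent}.
\end{itemize}
By \eqref{Xi} we may take $\tilde a=\phi*\sigma$ and $\tilde b=\phi*j+\cB(\sigma,\bar u)$ in \eqref{hier}. The first two equations become
\begin{equation}\label{cons}
D_t\sigma+\dv j=O(\bN),\qquad D_tj+\dv n_2=\bar\rho\,\cB(\bar\rho,j/\bar\rho)+\bar\rho\,\cB(\sigma,\bar u)+O(\bN).
\end{equation}
By \eqref{mom}, $\ell_2=\bar p'\sigma\mathbb I$ and $\ell_3=3\frac{\bar p}{\bar\rho}\,j\odot\mathbb I$.

We call $(d,\gamma)=(1,3)$ the \emph{degenerate case}. In that case $\bar R^2=\bar p'=3\bar p/\bar\rho$, and $\fm$ is supported in $\{\pm\bar R\}$. Hence $\ell_k=\bar R^k\sigma$ for even $k$, and $\ell_k=\bar R^{k-1}j$ for odd $k$.

Set
\[
\vartheta=\mu^{1/4}+\Lambda^{-1/4},\qquad\kappa=\vartheta^{1/4}/\e .
\]
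Then $\kappa\ge\Lambda$ and $\e\kappa\le\e^c$. We now fix $K$ so that $(\e\kappa)^{K-4}\kappa\le1$. Let $P$ be the Fourier multiplier in $x$ with symbol $\chi(|\cdot|/2\kappa)$, and write $w^\flat=Pw$.

\begin{lemma}\label{high}
We have $\bN(t)^2\le C\tn{\bn^\flat}^2+C\e^{2N-2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Extend the moments by zero to negative times. Choose a smooth partition $\chi_*^2+\sum_i\chi_i^2=1$ of $(-\infty,t]\times\T^d$ with the following properties:
\begin{itemize}
\item $\chi_*$ depends only on time and vanishes before time $t-2\tau_*$;
\item the $\chi_i$ vanish near time $t$, and their supports have diameter $O(\Lambda^{-1/4})$ and bounded overlap;
\item time derivatives are $O(1/\tau_*)$ and space derivatives are $O(\Lambda^{1/4})$.
\end{itemize}
By \eqref{crude}, $\tn{\chi_*\bn}^2\le C\Lambda\tau_*\bN^2=C\sqrt\mu\,\bN^2$.

On the $i$th patch, freeze $\bar U$ at one point, and denote the frozen coefficients without bars. Let $\hat\bn_i=(\hat\sigma,\hat j)$ be the space-time Fourier transform of $\chi_i\bn$. Let $\lambda$ and $\xi$ be the symbols of $-\mathrm i\e(\pa_t+u\cdot\nabla)$ and $-\mathrm i\e\nabla$.

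Write \eqref{hier} for $k\le2$ in divergence form and multiply by $\e\chi_i$. The right sides and the derivatives of $\chi_i$ contribute $O(\sqrt\mu\,\bN)$, by \eqref{crude}. Under the derivatives, we replace $n_k$ by $\ell_k$ and freeze the coefficients, at a cost $O(\vartheta\bN)$. We obtain functions $s_i\ge0$ with $\sum_i\|s_i\|_{L^2}^2\le C\vartheta^2\bN^2$ such that
\begin{gather}
|\lambda\hat\sigma+\xi\cdot\hat j|+|\lambda\hat j+p'\xi\hat\sigma|\le(1+|\xi|)s_i,\label{F1}\\
\Big|\lambda p'\hat\sigma\mathbb I+\frac p\rho(\xi\otimes\hat j+\hat j\otimes\xi+\xi\cdot\hat j\,\mathbb I)\Big|\le(1+|\xi|+|\lambda|)s_i .\label{F2}
\end{gather}
We claim that
\begin{equation}\label{claim}
\sum_i\int\min\{|\xi|^2,1\}|\hat\bn_i|^2\le C\vartheta\bN^2 ,
\end{equation}
where the integral is taken with respect to the Plancherel measure.

The claim implies the lemma. Indeed, it gives $\sum_i\tn{(1-P)\chi_i\bn}^2\le C(\e\kappa)^{-2}\vartheta\bN^2=C\vartheta^{1/2}\bN^2$. We also have $\sum_i\tn{[P,\chi_i]\bn}^2\le C\kappa^{-2}\Lambda^{1/2}\bN^2$. Therefore $\tn\bn^2\le C\tn{\bn^\flat}^2+o(1)\bN^2$. It remains to use $\bN^2\le C(\tn\bn^2+\tn r^2+\e^{2N-2})$ and \eqref{crude}.

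\emph{Step 2: the nondegenerate case.} If $|\lambda|\ge C_1|\xi|$ with $C_1$ large, then \eqref{F1} alone gives $|\xi||\hat\bn_i|\le C(1+|\xi|)s_i$. Otherwise, eliminate $\lambda\hat\sigma$ from \eqref{F2}, using $p'=\gamma p/\rho$, and contract with $\xi\otimes\overline{\hat j}$. This gives
\[
|\xi|^2|\hat j|^2+(2-\gamma)|\xi\cdot\hat j|^2\le C(1+|\xi|)s_i\,|\xi||\hat j| .
\]
The left side is at least $c|\xi|^2|\hat j|^2$, because $\gamma\le2$ if $d\ge2$ and $\gamma<3$ if $d=1$. Then \eqref{F1} bounds $|\xi||\hat\sigma|$ as well, and \eqref{claim} follows.

\emph{Step 3: the degenerate case.} Here we use \eqref{fine}. Put
\[
\iota(t,x,v)=\frac1\e\int_0^\infty e^{-\tau/\e}(\phi*\sigma)(t-\tau,x-\tau v)\,d\tau .
\]
Insert \eqref{diff} into $g^{(2)}$ and exchange the two time integrals. For $t'\le t$,
\[
\frac1\e\int_0^{t'}\omega(t-s)\,ds=e^{-(t-t')/\e}-e^{-t/\e}+O(\e^\infty),
\]
and the last two terms are negligible by Lemma \ref{ent}. For fixed $t'$, change variables from $v$ to $(x-\bar X(t'))/(t-t')$. This map is $O(\sqrt\mu)$-close to the identity in $C^1$. In the new variable, $\Phi(\bar Z)=c_*\mathbf 1_{\{|z|\le\bar R\}}$ outside a set of measure $O(\sqrt\mu)$. By the Cauchy--Schwarz inequality in $v$, we may thus replace $g^{(2)}/\e$ by $c_*\iota\mathbf 1_{\{|z|\le\bar R\}}$ in $\int_0^tQ$, at a cost $O(\mu^{1/4}\Lambda\bN^2)$.

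Next, use $\bar\rho=2c_*\bar R$, $\bar a=\Lambda\bar\rho+O(1)$, $n_2=\bar R^2\sigma+r_2$, and Lemma \ref{lemB}(iv). Then \eqref{fine} becomes
\begin{equation}\label{Qf}
\int_0^t\!\!\int\Big(\Lambda j^2-j\,\phi*j+\frac1{2\bar R}\int_{|z|\le\bar R}(\phi*\sigma-\iota)(\bar R^2\sigma+zj)\,dv\Big)dx\,ds\le C\vartheta\Lambda\bN^2 .
\end{equation}

The left side is a quadratic form in $\bn$. Its kernel is dominated by a convolution measure of mass $O(\Lambda)$, whose second moments are $O(\Lambda\e^2)$ in time and $O(1)$ in space. For two space-time points $\mathsf p,\mathsf p'$, summing over the whole partition gives
\[
1-\sum\chi_i(\mathsf p)\chi_i(\mathsf p')=\frac12\sum(\chi_i(\mathsf p)-\chi_i(\mathsf p'))^2 .
\]
By Schur's test, the form therefore equals the sum of its values on the pieces $\chi_i\bn$ and $\chi_*\bn$, up to $O((\mu+\Lambda^{-1/2})\Lambda\bN^2)$. The piece $\chi_*\bn$ contributes $O(\sqrt\mu\Lambda\bN^2)$. Freezing $\bar u$ and $\bar R$ on each patch changes the weights by $O(\Lambda^{-1/4})$ in $L^1_v$.

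Hence $\sum_i\int\mathfrak q_i\le C\vartheta\bN^2$, where
\[
\mathfrak q_i=(1-\varphi)|w_+-w_-|^2+\frac\varphi2\operatorname{Re}\int_{-1}^1\frac{\mathrm i\Omega}{1+\mathrm i\Omega}(w_++w_-)\overline{((1+y)w_++(1-y)w_-)}\,dy .
\]
Here $w_\pm=\frac12(R\hat\sigma\pm\hat j)$, $\Omega=\lambda+Ry\xi$, and $\varphi\in[-1,1]$ is the symbol of $\Lambda^{-1}\phi*$. The numbers
\[
I_\pm=\frac12\int_{-1}^1(1\pm y)\frac{\Omega^2}{1+\Omega^2}\,dy
\]
satisfy $c\min\{\xi^2,1\}\le I_\pm\le\min\{C(|\lambda|+|\xi|),1\}$. Multiply the first term of $\mathfrak q_i$ by $\max I_\pm$, which can only decrease it. The coefficient of $|w_\pm|^2$ is then at least $I_\pm$, so
\[
\mathfrak q_i\ge c\min\{\xi^2,1\}|\hat\bn_i|^2-C\min\{|\lambda|+|\xi|,1\}|w_+||w_-| .
\]
By \eqref{F1}, $|\lambda\pm R\xi||w_\pm|\le C(1+|\xi|)s_i$. Since $|\lambda|+|\xi|\le C(|\lambda+R\xi|+|\lambda-R\xi|)$, the last term above is at most $Cs_i|\hat\bn_i|$. This proves \eqref{claim}.
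\end{proof}

\subsection{Low frequencies}

\begin{lemma}\label{low}
We have $\|\bn^\flat(t)\|^2\le C\bM^2$, where $\bM^2:=\bN(t)^2+\e\kappa\,\cN(t)^2$.
\end{lemma}

\begin{proof}
The letter $\cO$ stands for any finite sum of compositions of $\Lambda^{-1}\phi*$ with multiplications by functions bounded in $C^1_{t,x}$. We use the standard commutator bounds on $L^2$:
\begin{itemize}
\item $[P,\cO]$ has norm $O(1/\kappa)$, and hence $\Lambda[P,\cO]$ is bounded;
\item $[\nabla P,\cO]$, $[P,\cO]\nabla$, $[P,D_t]$ and $[D_t,\cO]$ are bounded, the last one by \eqref{phi};
\item $[\nabla P,D_t]$ has norm $O(\kappa)$.
\end{itemize}
Put
\[
Y=\tn{\nabla\bn^\flat}\le C\kappa\bN,\qquad Y_k=\max_{l\le k}\tn{\nabla r_l^\flat},\qquad\bW^2=\int_0^t[j^\flat]^2ds .
\]

\emph{Step 1: higher moments.} Use \eqref{cons} to eliminate $D_t\ell_k$ from \eqref{hier}. This gives
\begin{equation}\label{rk}
(1+\e D_t)r_k=\e\,\cO\nabla n+\mu\,\cO n+\e O(\bN),
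\end{equation}
where $n$ stands for $n_0,\dots,n_{k+1}$. With zero initial data, $(1+\e D_t)^{-1}$ is bounded for the norm $\tn\cdot$. Applying $\nabla P$ to \eqref{rk}, we get $Y_k\le C\e\kappa(Y+Y_{k+1})+C\bN$ for $k<K$. Since $Y_K\le C\kappa\bN$, our choice of $K$ yields
\begin{equation}\label{Y4}
Y_4\le C\e\kappa Y+C\bN .
\end{equation}

In the nondegenerate case, set
\[
\nu=1,\qquad\tilde r_k=r_k,\qquad\mathcal Vj=\frac{\bar p}{\bar\rho}\big(\nabla j+\nabla j^T-(\gamma-1)\dv j\,\mathbb I\big).
\]
In the degenerate case, set
\[
\nu=\mu,\qquad\tilde r_2=r_2+2\e(\bar a\bar R^2\sigma+\bar p\,\phi*\sigma),\qquad\tilde r_3=r_3+2\e\bar a\bar R^2j,\qquad\mathcal Vj=2\e\bar p\,\phi*\pa_xj .
\]
We claim that in both cases
\begin{equation}\label{vis}
D_tn_2+\dv n_3=\mathcal Vj+D_t\tilde r_2+\dv\tilde r_3+O(\bN),\qquad\tn{\nabla\tilde r_2^\flat}+\tn{\nabla\tilde r_3^\flat}\le C\nu\e\kappa Y+C\bN .
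\end{equation}
The identity follows from the first equation in \eqref{cons}. In the nondegenerate case, the inequality is \eqref{Y4}.

In the degenerate case, the formulas for $\ell_k$ and \eqref{cons} show that the derivatives of $\sigma$ and $j$ cancel in \eqref{rk}. The term $\cO\nabla n$ then involves only $r_2$ and $r_{k+1}$, and the same iteration gives $Y_4\le C\mu Y+C\bN$. For $k=2,3$, use $\Gamma_2=\bar p/(1+2\e\bar a)$, $\Gamma_1=\Gamma_3=0$ and $3\bar p=\bar\rho\bar R^2$. Then \eqref{rk} reads
\begin{align*}
(1+\e D_t)r_2&=-2\e(\bar a\bar R^2\sigma+\bar p\,\phi*\sigma)-\e\pa_xr_3-2\e\bar ar_2+\mu^2\cO\bn+\e O(\bN),\\
(1+\e D_t)r_3&=-2\e\bar a\bar R^2j+\e\bar R^2\pa_xr_2-\e\pa_xr_4-3\e\bar ar_3+\mu^2\cO\bn+\e O(\bN).
\end{align*}
Passing from $r_k$ to $\tilde r_k$ removes the first term on each right side and adds a term $\mu\e D_t\cO\bn$. By \eqref{cons}, the latter has the form $\mu(\e\cO\nabla n+\mu\cO n)+\e O(\bN)$. Applying $\nabla P$ proves the inequality in \eqref{vis}.

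\emph{Step 2: the energy inequality.} Let
\[
\varpi=(1+2\e\bar a)^{-1},\qquad\mathcal C\sigma=\varpi\bar p'\sigma-2\e\varpi^2\bar p\,\phi*\sigma,\qquad\pi=n_2-(\mathcal C\sigma)\mathbb I .
\]
For $k=2$, the right side of \eqref{hier} is $-\pi/(\e\varpi)+O(\bN)$. Hence
\begin{equation}\label{pi}
\pi^\flat=-\e\varpi\big(\mathcal Vj^\flat+D_t\tilde r_2^\flat+\dv\tilde r_3^\flat\big)+\kappa^{-1}O(\bN).
\end{equation}
Applying $P$ to \eqref{cons} gives
\begin{equation}\label{flat}
D_t\sigma^\flat+\dv j^\flat=O(\bN),\qquad D_tj^\flat+\nabla\mathcal C\sigma^\flat+\dv\pi^\flat=\mathcal A+O(\bN),
\end{equation}
where $\mathcal A=\bar\rho\,\cB(\bar\rho,j^\flat/\bar\rho)+\bar\rho\,\cB(\sigma^\flat,\bar u)$. Lemma \ref{lemB}(iv) and \eqref{Y4} yield
\[
\tn{\mathcal A}\le C\sqrt\Lambda(\bW+\bN),\qquad\tn{D_tj^\flat}\le CY+C\sqrt\Lambda(\bW+\bN).
\]

Let $\mathcal S$ be the symmetric part of the operator $\bar\rho^{-1}\mathcal C$. It equals $\bar p'/\bar\rho+\mu\cO$, so it is positive definite. By \eqref{phi}, $\nabla(\mathcal S-\bar\rho^{-1}\mathcal C)$ is bounded on $L^2$. Test \eqref{flat} with $(\mathcal S\sigma^\flat,j^\flat/\bar\rho)$. The pressure terms cancel up to $O(\bN^2)$, and Lemma \ref{lemB}(ii),(iii) controls $\mathcal A$. We obtain
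\begin{equation}\label{en}
c\|\bn^\flat(t)\|^2+c\bW^2\le\int_0^t\langle\pi^\flat,\bar\rho^{-1}\nabla j^\flat\rangle\,ds+C\bN^2 .
\end{equation}

We insert \eqref{pi} into \eqref{en}. The last term of \eqref{pi} contributes $O(\bN^2)$. The first term satisfies
\begin{equation}\label{korn}
\e\int_0^t\langle\varpi\mathcal Vj^\flat,\bar\rho^{-1}\nabla j^\flat\rangle\,ds\ge c\nu\e\tn{\nabla j^\flat}^2-C(\e\kappa)^2\bW^2-C\bN^2 .
\end{equation}
In the nondegenerate case, two integrations by parts reduce the integrand to a positive weight times $|\nabla j^\flat|^2+(2-\gamma)(\dv j^\flat)^2$, up to $O(|j^\flat||\nabla j^\flat|)$. In the degenerate case, write $\phi*\pa_xj^\flat=\Lambda\pa_xj^\flat+\cB(1,\pa_xj^\flat)$, and use Lemma \ref{lemB}(iii) together with $[\pa_xj^\flat]\le2\kappa[j^\flat]$.

In the term containing $D_t\tilde r_2^\flat$, integrate by parts in time and then in space, so that $\dv\tilde r_2^\flat$ is paired with $D_tj^\flat$. The boundary term is $O(\e\kappa\,\cN(t)^2)$. By \eqref{vis}, the two terms containing $\tilde r_2$ and $\tilde r_3$ are at most
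\begin{equation}\label{err}
C\e(\nu\e\kappa Y+\bN)\big(Y+\sqrt\Lambda(\bW+\bN)\big)+C\bM^2\le C(\e\kappa)\,\nu\e Y^2+C\mu\bW^2+C\bM^2 .
\end{equation}

\emph{Step 3: the density gradient.} By \eqref{flat},
\[
\bar p'\nabla\sigma^\flat=-D_tj^\flat-\dv r_2^\flat+\mathcal A+O(\bN).
\]
Test this with $\nabla\sigma^\flat$. Integration by parts and the first equation in \eqref{flat} give
\[
-\int_0^t\langle D_tj^\flat,\nabla\sigma^\flat\rangle\,ds=\tn{\dv j^\flat}^2+O\big(\kappa(\bN^2+\cN(t)^2)\big).
\]
With \eqref{Y4}, we conclude that $\e Y^2\le C\e\tn{\nabla j^\flat}^2+C\mu\bW^2+C\bM^2$. Insert this into \eqref{err}. Since $\e\kappa$ and $\mu$ tend to zero, the dissipation in \eqref{en} and \eqref{korn} absorbs everything except $C\bM^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec3end}

Suppose that the truncation is inactive on $[0,t_1]$. We claim that
\begin{equation}\label{stab}
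\|\Xi(t)\|\le C\cN(t)\le C\e^{N-C_0}\qquad\text{for }t\le t_1,
\end{equation}
with $C_0$ independent of $N$ and $t_1$. If $\alpha\le d$, then $\Lambda\le C|\log\e|$, and the claim follows from Lemma \ref{ent}. If $\alpha>d$, integrate Lemma \ref{low} in time and insert the result into Lemma \ref{high}. This gives
\[
\bN(t)^2\le C\e^{2N-2}+C\int_0^t\bN(s)^2ds+C\e\kappa\,\bN(t)^2 .
\]
Gr\"onwall's lemma yields $\bN\le C\e^{N-1}$, and \eqref{crude} then gives \eqref{stab}.

By Proposition \ref{app} and Lemma \ref{point}, for $t\le\min\{t_1+\theta\e,T\}$ we have
\[
|U_f-\bar U|\le C(\theta+\mu)h+C(\theta h)^{-2}(\theta\e)^{-d}\e^{2N-2C_0}+\e^{N+2}.
\]
Choose $\theta$ small, then $N$ large, and then $\e$ small. The right side is then less than $h$, so the truncation remains inactive up to time $t_1+\theta\e$. Starting from $t_1=0$, induction shows that it is inactive on $[0,T]$.

Thus $f^\e=f$ solves \eqref{BGK}, and it is unique by Lemma \ref{uniq}. Moreover, $|U_{f^\e}-U|\le h+C\eta\le C\eta$. Finally, \eqref{frozen} and Lemma \ref{lemM} give $\int|\bar f_s-M[\bar U(t)]|\,dv\le C\Lambda\tau$, and therefore
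\begin{equation}\label{near}
\int|\bar f-M[\bar U]|\,dv\le C(\mu+e^{-t/\e}).
\end{equation}
Together with Lemma \ref{point} and the bound on the velocity support, this proves \eqref{rate}. \qed

\section{Existence and uniqueness for the BGK-alignment model}\label{sec4}

In this section $\e$ is fixed, and constants may depend on it. We write $\TV$ for the total variation in all variables other than time.

\begin{lemma}\label{exist}
Problem \eqref{trunc} has a solution on $[0,T]$. It is nonnegative, bounded, supported in $\{|v|\le L\}$, and satisfies $\sup_t\TV(f(t))<\infty$.
\end{lemma}

\begin{proof}
Put $\Xi^0=0$, $f^n=f[\bar U+\Xi^n]$ and $\Xi^{n+1}=\Theta(U_{f^n}-\bar U)$. Since $|\Xi^n|\le h$, the functions $f^n$ are uniformly bounded and supported in $\{|v|\le L\}$. The forces and their divergences are uniformly Lipschitz there. The map $W\mapsto M[W]$ is Lipschitz into $L^1_v$, so \eqref{duh} gives
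\[
\TV(f^n(t))\le C+C\int_0^t\TV(\Xi^n)\,ds,\qquad\TV(\Xi^{n+1})\le C+C\TV(f^n).
\]
Hence $\TV(f^n)$ is bounded uniformly in $n$ and $t$. The difference of two consecutive forces, applied to $f^n$, thus produces a measure of mass at most $C\|\Xi^{n+1}-\Xi^n\|_{L^1}$. It follows that
\[
\|f^{n+1}(t)-f^n(t)\|_{L^1}\le C\int_0^t\|f^n-f^{n-1}\|_{L^1}ds .
\]
The sequence converges in $L^\infty(0,T;L^1)$, and its limit solves \eqref{trunc}.
\end{proof}

\begin{lemma}\label{uniq}
Let $f$ be a weak solution of \eqref{BGK} with bounded velocity support, $\sup_t\TV(f)<\infty$ and $\inf\rho_f>0$. Then every weak solution $f'$ with the same initial datum equals $f$.
\end{lemma}

\begin{proof}
Let $\langle v\rangle=1+|v|$ and $\Delta(t,x)=\int\langle v\rangle|f-f'|\,dv$. We claim that $\int\langle v\rangle|M[U_f]-M[U_{f'}]|\,dv\le C\Delta$. Where $\Delta$ is small, this is the local Lipschitz continuity of $M$. Elsewhere, use $\frac{\gamma+1}2\le1+\frac1d$ and the interpolation inequality $\rho_{f'}^{1+1/d}\le C\|f'\|_{L^\infty}^{1/d}\int|v|f'\,dv$. They give
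\[
\int\langle v\rangle M[U_{f'}]\,dv\le C\int\langle v\rangle f'\,dv\le C+C\Delta ,
\]
which proves the claim.

The force $F[U_{f'}]$ is locally Lipschitz and grows linearly in $v$. The function $f-f'$ solves the kinetic equation with this force and with the additional source $-\dv_v((F[U_f]-F[U_{f'}])f)$. This source is a measure with bounded support and mass at most $C\int\Delta\,dx$. Integration along characteristics gives $\int\Delta(t)\,dx\le C\int_0^t\!\int\Delta\,dx\,ds$, and so $\Delta=0$.
\end{proof}

\section{Optimality of the rate and of the threshold}\label{sec5}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
Since $|U_{f^\e}-\bar U|\le h=o(\eta)$, it suffices to bound $\bar U-U$ from below. By \eqref{Rest} and \eqref{lin}, in $L^1_tC^0$ we have
\[
\cL(\bar U-U)=-(0,S)+O(\eta^2),\qquad S=\rho\,(\cB_0-\cB)(\rho,u)+\dv\cR[\bar U].
\]
Test the momentum component with $\psi=e_1\sin x_1$. We have $\langle\rho\,\cB(\rho,u),\psi\rangle=\langle\rho u,\cB(\rho,\psi)\rangle$. The derivative of this expression in a direction $(\sigma,m)$ is $\langle m,\cB(\rho,\psi)\rangle-\langle\sigma,\cB(\rho u_1,\psi_1)\rangle$. By Lemma \ref{lemB}(i), it is at most $C\|(\sigma,m)\|_{L^1}$. Therefore
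\[
\Big|\int_0^t\langle S,\psi\rangle\,ds\Big|\le C\sup_s\|\bar U-U\|_{L^1}+o(\eta).
\]
We show that the left side is at least $c\eta t-C\eta t^2-o(\eta)$. Fixing a small $t$ then completes the proof.

Let $\beta<1$. Then $\cR[\bar U]=O(\mu)=o(\eta)$ in $L^1_tC^1$, and
\[
\langle\rho\,(\cB_0-\cB)(\rho,u),\psi\rangle=-\|\psi\|^2\int(\phi_\alpha-\phi)(1-\cos y_1)\,dy+O(\eta t).
\]
The integral is comparable to $\eta$ by \eqref{phi}, as required.

Let $\beta\ge1$, so that $\eta\asymp\mu$, and write $\rho_0=\rho(0)$. Since $u=O(t)$, the first term of $S$ is $O(\eta t)$. Let $m_k=\int v^{\otimes k}f^*[\bar U]\,dv$. Then
\[
\cR[\bar U]=-\e\big(\pa_tm_2+\dv m_3+2\bar am_2-2(\phi*(\bar\rho\bar u))\odot m_1\big)+O(\e^\infty).
\]
For equilibrium data, \eqref{near} holds without the term $e^{-t/\e}$. Hence $m_2=p(\rho_0)\mathbb I+O(t^2)+o(1)$, while $m_1$ and $m_3$ are $O(t)+o(1)$. It follows that
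\[
\int_0^t\langle S,\psi\rangle\,ds=2\e t\int(\phi*\rho_0)\,p(\rho_0)\cos x_1\,dx+O(\eta t^2)+o(\eta).
\]
Here $\phi*\rho_0=\Lambda+\frac12\cos x_1\int\phi(y)\cos y_1\,dy$. The integral $\int\phi\cos y_1\,dy$ is nonnegative because $\phi$ decreases in $|y_1|$. Also, $\int p(\rho_0)\cos x_1\,dx>0$. So the leading term is at least $c\mu t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
The function $f[U]$ is independent of $x$ and even in $v$, and its density is $\rho_0$. Thus it solves \eqref{BGK}, and it is the only weak solution by Lemma \ref{uniq}. Its second moment $m_2$ satisfies
\[
m_2'=-2\Lambda\rho_0m_2+\frac1\e(p(\rho_0)\mathbb I-m_2),\qquad m_2(0)=p(\rho_0)\mathbb I .
\]
Solving this equation gives the stated formula. If $\beta(\alpha-d)\ge2$, then $\liminf_{\e\to0}\e\Lambda>0$, and the last assertion follows.
\end{proof}

\end{document}
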